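# Gravitational Waves on Type D Black Holes: Metric Reconstruction at Every Complex Frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berens, Gravely and Lupsasca gave the metric perturbation of a subextremal Kerr or Kerr–(anti-)de Sitter black hole that corresponds to a single mode of a Weyl scalar. Their inversion breaks down at the algebraically special frequencies, where the radial Teukolsky–Starobinsky constant vanishes. We reconstruct the metric from any mode, at any complex frequency, on the vacuum Plebański–Demiański backgrounds. Acceleration, NUT charge, a cosmological constant and degenerate horizons are all allowed. At algebraically special frequencies, regularity on the axis creates an obstruction. In Kerr, for all radial solutions but one, every vacuum perturbation with $\psi_0$ equal to the given mode has a $\psi_4$ that outgrows the mode by a factor $t^\nu$. At a simple angular eigenvalue, $\nu$ is the order of the zero of the constant. We construct a metric that attains this rate.

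## 1 Introduction and summary

Rotating black holes with acceleration and NUT charge are described by the Plebański–Demiański metric [1],

$$
ds^2=\frac1{\Omega^2}\Big\{-\frac Q\Sigma\big[dt-a(1-x^2)d\phi\big]^2+\frac\Sigma Q dr^2+\frac\Sigma P dx^2+\frac P\Sigma\big[(r^2+a^2)d\phi-a\,dt\big]^2\Big\},
\tag{1.1}
$$

where $\Omega=1-\alpha rx$, $\zeta=r-iax$, $\Sigma=\zeta\bar\zeta$, and

$$
Q=a^2k-2Mr+cr^2-2\alpha br^3-\gamma r^4,\qquad
P=k+2bx-cx^2+2\alpha Mx^3-a^2\gamma x^4 .
$$

Here $\gamma=\alpha^2k+\Lambda/3$. The metric obeys $R_{\mu\nu}=\Lambda g_{\mu\nu}$, and its only nonzero Weyl scalar is

$$
\Psi_2=-\mathsf M\chi^{-3},\qquad \mathsf M=M-iab,\qquad \chi=\zeta/\Omega .
$$

We assume $\mathsf M\ne0$. Kerr is the case $\alpha=b=\Lambda=0$, $k=c=1$, with $x=\cos\theta$.

The extreme Weyl scalars $\psi_0$ and $\psi_4$ of a vacuum perturbation $h_{\mu\nu}$ obey separable equations [2, 3]. Metric reconstruction asks for a real $h_{\mu\nu}$ with a prescribed $\psi_0$ or $\psi_4$. For a single mode, this was carried out explicitly on subextremal Kerr in [4] and on Kerr–(anti-)de Sitter in [5]. The procedure inverts a fourth-order operator, which fails to be invertible when the radial Teukolsky–Starobinsky constant $\mathcal C$ vanishes. These algebraically special frequencies, and extreme black holes, are listed as open cases in [4].

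We prove two results.

1. **Every mode has a metric.** This holds on every background (1.1), for every complex frequency and every solution of the separated equations (Theorem 1).
2. **At zeros of $\mathcal C$, a metric that is regular on the axis is in general not a mode.** We determine the power of $t$ that it must contain, and construct a metric with that power (Theorem 2). The lower bound applies to all regular perturbations, whatever their gauge or time dependence. In Kerr, the least power is determined for every regular mode and every spin.

### 1.1 Mode inversion and comparison with previous work

Our starting point is the Hertz potential method [6], whose mode inversion was developed by Ori [7] and others (see [4]). Araneda [8] showed that Hertz potentials generate solutions on all type D backgrounds with $\Lambda$. Gray, Skoupý and Witzany [9] recently separated the spin-2 field directly in the non-accelerating Kerr–NUT–(A)dS family. The new reconstruction scheme of Lam, Li and Yunes [10] allows general sources, but its mode system is inverted only where $\mathcal C\neq0$.

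The identity of Aksteiner, Andersson and Bäckdahl [11], applied to reconstruction in [12], contains no factor $1/\mathcal C$. It takes both Weyl scalars as input, however, and the question here is which $\psi_4$ can accompany a given $\psi_0$. We use this identity as a tool. Appendix B derives it with $\Lambda$ included, by linearizing the Killing spinor equation. A related argument appears in [13].

Wald and Chandrasekhar [14] found the Kerr perturbations with one vanishing Weyl scalar, and Ben Achour, Montagnon and Roussille [15] studied their metrics. Those works describe the kernel of the map $h\mapsto\psi_0$. Theorem 2 concerns the modes that this map misses. The behavior of the Schwarzschild master equations at these frequencies is analyzed in [16].

The separated Teukolsky–Starobinsky identities on type D backgrounds go back to [17]. Bini, Cherubini and Geralico [18] obtained the algebraically special condition for the spinning C-metric from a cubic ansatz, which also underlies our Appendix A. The sign of the Kerr constants at real frequency is studied in [19].

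### 1.2 Structure of the paper

Section 2 states the results and can be read alone. Section 3 proves them. Appendix A computes the Teukolsky–Starobinsky constants, and Appendix B derives the identity that couples the Weyl scalars.

### 1.3 Present limitations and future directions

We work in vacuum and do not treat metric completion. We impose no condition at radial infinity, and the growth in Theorem 2 is relative to $e^{-i\omega t}$, so it is not a claim of instability. Theorem 2 assumes that there is no NUT charge, and on a conical axis it omits finitely many azimuthal numbers. Outside Kerr, the radial Teukolsky–Starobinsky map could annihilate both radial solutions at once. At such a point we obtain only the upper bound on the growth.

## 2 Statement of results

### 2.1 Preliminary definitions

We work where $P>0$ and $Q\Omega\Sigma\neq0$. Define

$$
K_r=(r^2+a^2)\partial_t+a\partial_\phi,\qquad K_x=-i\big[a(1-x^2)\partial_t+\partial_\phi\big],
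$$

$$
D_\pm=\partial_r\pm K_r/Q,\qquad L_\pm=\partial_x\pm K_x/P .
$$

Each $D_\pm$ commutes with each $L_\pm$. Our principal tetrad is

$$
l=\Omega^2D_+,\qquad n=-\frac{Q}{2\Sigma}D_-,\qquad m=\frac{\Omega\sqrt P}{\sqrt2\,\bar\zeta}L_+ .
\tag{2.1}
$$

In terms of the linearized Weyl tensor, $\psi_0=C^{(1)}_{lmlm}$ and $\psi_4=C^{(1)}_{n\bar mn\bar m}$. We allow complex $h$, and write $\tilde\psi_0,\tilde\psi_4$ for the projections with $m\leftrightarrow\bar m$. For real $h$, these are the complex conjugates. The four gauge-invariant scalars

$$
u_{--}=\frac{2Q^2P}{\Omega^5}\psi_0,\quad
u_{++}=\frac{8P\zeta^4}{\Omega}\psi_4,\quad
u_{-+}=\frac{2Q^2P}{\Omega^5}\tilde\psi_0,\quad
u_{+-}=\frac{8P\bar\zeta^4}{\Omega}\tilde\psi_4
\tag{2.2}
$$

obey the Teukolsky equations

$$
(T^r_e+T^x_f)\,u_{ef}=0,\qquad e,f\in\{+,-\},
\tag{2.3}
$$

where

$$
T^r_\pm=QD_\mp D_\pm-Q'D_\pm+\tfrac12Q''\pm3K_r',\qquad
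T^x_\pm=PL_\mp L_\pm-P'L_\pm+\tfrac12P''\pm3K_x' .
$$

A *mode of type $(e,f)$ with labels $(\omega,m,\lambda)$* is a solution

$$
e^{-i\omega t+im\phi}R(r)S(x),\qquad T^r_eR=\lambda R,\qquad T^x_fS=-\lambda S .
$$

Complex conjugation flips $f$. The isometry $(t,\phi)\to(-t,-\phi)$ flips both $e$ and $f$, exchanging $\psi_0$ with $\psi_4$. We therefore state the results for $\psi_0$ only.

Finally, let $\xi=\partial_t-i\alpha(a\partial_t+\partial_\phi)$, and define the operators $\mu=12\mathsf M\xi$ and $\tilde\mu=12\bar{\mathsf M}\bar\xi$. On modes, with $\hat m=m-a\omega$,

$$
\mu=12\mathsf M(-i\omega+\alpha\hat m),\qquad \tilde\mu=12\bar{\mathsf M}(-i\omega-\alpha\hat m).
$$

### 2.2 Teukolsky–Starobinsky constants

The operator $X_e=Q^2D_e^4$ maps modes of type $(e,f)$ to modes of type $(-e,f)$. Likewise, $Y_f=P^2L_f^4$ maps them to type $(e,-f)$. On modes,

$$
X_{-e}X_e=\mathcal C,\qquad Y_{-f}Y_f=\mathcal D,
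\tag{2.4}
$$

with

$$
\mathcal C=\mathcal E+144(M\omega-\alpha ab\hat m)^2,\qquad
\mathcal D=\mathcal E-144(ab\omega+\alpha M\hat m)^2,
\tag{2.5}
$$

$$
\begin{aligned}
\mathcal E={}&\big(\lambda^2-c^2+12\alpha Mb+12a^2k\gamma+12a\omega\hat m\big)^2+16a\omega\hat m(\lambda-c)^2\\
&+96a^2(\lambda-c)(k\omega^2-\gamma\hat m^2)-576a^3k\gamma\,\omega\hat m .
\end{aligned}
$$

Both constants are monic quartics in $\lambda$, and

$$
\mathcal C-\mathcal D=144|\mathsf M|^2(\omega^2+\alpha^2\hat m^2)=-\mu\tilde\mu .
\tag{2.6}
$$

### 2.3 Relation between the Weyl scalars

For $v$ of type $(e,f)$ with $ef=+$, set $D=D_e$, $L=L_f$, $U=v/\zeta^3$ and $\varpi=\zeta^4/\Omega^2$. Define

$$
\begin{aligned}
\mathcal H_{ef}[v]^{\mu\nu}=-\frac{\Omega^5}{2\zeta}\Big\{&\bar\zeta^{-2}\big[D^\mu D^\nu\,L(\varpi LU)+L^\mu L^\nu\,D(\varpi DU)\big]\\
&-D^{(\mu}L^{\nu)}\big[D(\varpi\bar\zeta^{-2}LU)+L(\varpi\bar\zeta^{-2}DU)\big]\Big\},
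\end{aligned}
\tag{2.7}
$$

where $D^\mu$ and $L^\mu$ are the components of the vector fields. For $ef=-$, exchange $\zeta$ and $\bar\zeta$. This tensor is in ingoing radiation gauge for $e=+$ and outgoing radiation gauge for $e=-$.

**Proposition 1.** *If $v$ solves (2.3), then $\mathcal H_{ef}[v]$ is a vacuum perturbation with*

$$
u_{-e,f}=X_ev,\qquad u_{e,-f}=Y_fv,\qquad u_{-e,-f}=0 .
\tag{2.8}
$$

*If $v$ is a mode, the remaining scalar is*

$$
u_{ef}=-e\mu v\quad(ef=+),\qquad u_{ef}=-e\tilde\mu v\quad(ef=-).
\tag{2.9}
$$

*Moreover, every vacuum perturbation obeys*

$$
X_+u_{++}=Y_-u_{--}-\mu\,u_{-+}.
\tag{2.10}
$$

### 2.4 Metric reconstruction from an arbitrary mode

For a mode $u$ of type $(-,-)$, let $\mathfrak h[u]$ denote either of

$$
\mathfrak h^{\rm IRG}[u]=\mathcal H_{+-}[X_-u],\qquad
\mathfrak h^{\rm ORG}[u]=\mathcal H_{-+}[Y_-u]-\tilde\mu\,\mathcal H_{--}[u].
\tag{2.11}
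$$

**Theorem 1.** *Let $u$ be any mode of type $(-,-)$ on any background (1.1). Let $j\in\{0,\dots,4\}$ be the multiplicity of $\lambda$ as a root of $\mathcal C$. Extend $u$ holomorphically in $\lambda$ by fixing the initial data of $R$ and $S$ at one point. Then*

$$
h=2\operatorname{Re}\frac{\partial_\lambda^{\,j}\,\mathfrak h[u]}{\partial_\lambda^{\,j}\,\mathcal C}
\tag{2.12}
$$

*is a real vacuum perturbation with $u_{--}=u$. For $j=0$, its other Weyl scalar is*

$$
u_{++}=\frac{Y_-X_-u}{\mathcal C}-\overline{\Big(\frac{\tilde\mu X_-u}{\mathcal C}\Big)} .
\tag{2.13}
$$

No basis of radial solutions is chosen. Extreme black holes and the superradiant threshold therefore need no separate treatment. For $j=0$, the ingoing gauge metric is smooth across any future horizon across which $u$ is smooth. Indeed, in ingoing coordinates $D_-=\partial_r$ and $QD_+$ are smooth, and the factor $Q^2$ in $X_-$ cancels every pole of (2.7).

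For $j>0$, differentiating in $\lambda$ generally makes the metric singular on the axis. We now address this problem.

### 2.5 Angular modes

Take a black hole without NUT charge, so that

$$
P=(1-x^2)(k-2\alpha Mx+a^2\gamma x^2),
$$

with the second factor positive on $[-1,1]$. Let $\phi$ be periodic, and fix a real azimuthal number $m$. At each pole $x=\pm1$, set $y=1\mp x$ and $\varkappa=m/P'(\pm1)$. We assume that

$$
\text{the two values of }\varkappa\text{ are opposite elements of }\tfrac12\mathbb Z,\quad\text{or both obey }|\varkappa|\ge1 .
\tag{2.14}
$$

This holds for all $m$ if the axis is smooth, as in Kerr–(anti-)de Sitter. For an accelerating black hole with conical singularities, it holds for all but finitely many $m$.

A function of angular type $f$ is *regular* if it equals $y^{1+|\varkappa+f|}$ times a smooth function at each pole. A perturbation is *regular* if it is smooth off the axis and the azimuthal components $\pm m$ of its scalars (2.2) are regular. Any perturbation that is smooth on a smooth axis is regular.

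Let $S^N$ and $S^S$ be the angular solutions that are regular at $x=1$ and $x=-1$, with leading coefficient one. They are entire in $(\omega,\lambda)$, because the exponents at the poles do not depend on these parameters. Regular modes correspond to zeros of the $x$-independent function

$$
\mathcal W(\omega,\lambda)=P^{-1}\big(S^N\partial_xS^S-S^S\partial_xS^N\big).
$$

At such a zero $(\omega_0,\lambda_0)$, define, in the ring of holomorphic germs,

$$
\nu=\sup\big\{p\ge0:\ \mathcal C\in\big(\mathcal W,(\omega-\omega_0)^p\big)\big\}.
\tag{2.15}
$$

If the angular eigenvalue is simple, meaning $\partial_\lambda\mathcal W\neq0$, then it lies on a holomorphic branch $\lambda(\omega)$. In that case, **$\nu$ is the order of the zero of $\mathcal C(\omega,\lambda(\omega))$**. The general definition also covers angular exceptional points.

**Proposition 2.** *The operators $Y_\pm$ preserve regularity. The constant $\mathcal D$ is nonzero on every regular mode, at every complex frequency. The number $\nu$ is finite and is the same for $f=\pm$.*

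By (2.6), it follows that $\mu\tilde\mu\ne0$ at every algebraically special regular mode.

### 2.6 Metric reconstruction at algebraically special frequencies

Let $u\neq0$ be a regular mode of type $(-,-)$ with $\mathcal C(\omega_0,\lambda_0)=0$. Extend it holomorphically in $(\omega,\lambda)$, using $S^N$ and fixed radial initial data.

Call $u$ *self-conjugate* if $m=0$, $\omega_0\in i\mathbb R$ and $\lambda_0\in\mathbb R$, so that $\bar u$ has the same labels as $u$. Define

$$
w=Y_-u-\mu\bar u\quad\text{if }u\text{ is self-conjugate},\qquad w=Y_-u\quad\text{otherwise}.
$$

Let $\|\cdot\|$ be the $L^2$ norm at fixed $(t,r)$ with measure $P^{-2}dx\,d\phi$.

**Theorem 2.**

*(i) There is a finite combination $\mathfrak d$ of derivatives at $(\omega_0,\lambda_0)$ such that $h=2\operatorname{Re}\mathfrak d\,\mathfrak h[u]$ is a regular vacuum perturbation with $u_{--}=u$. The tensor $\mathfrak d\,\mathfrak h[u]$ is $e^{-i\omega_0t}$ times a polynomial in $t$ of degree at most $\nu$. At a simple angular eigenvalue,*

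$$
h=2\operatorname{Re}\left[\Big(\frac{d^\nu\mathcal C}{d\omega^\nu}\Big)^{-1}\frac{d^\nu\mathfrak h[u]}{d\omega^\nu}\right]_{\omega_0},
\tag{2.16}
$$

*with the derivatives taken along $\lambda(\omega)$.*

*(ii) Suppose that $X_-w\ne0$. Then every regular real vacuum perturbation on $t\ge0$ with $u_{--}=u$ obeys*

$$
\limsup_{t\to\infty}\ t^{-\nu}e^{-t\operatorname{Im}\omega_0}\,\|u_{++}\|>0
\tag{2.17}
$$

*at each radius where the radial factor of $X_-w$ is nonzero.*

*(iii) Suppose that $w=X_+v$ for a regular mode $v$ of type $(+,+)$ with the same labels. Then*

$$
h=2\operatorname{Re}\Big[\mu^{-1}\big(\mathcal H_{--}[u]-\mathcal H_{++}[v]\big)\Big]
\tag{2.18}
$$

*is regular, has $u_{--}=u$, and contains no power of $t$. The factor $2$ is omitted if $u$ is self-conjugate.*

*(iv) In Kerr, with any spin, exactly one of (ii) and (iii) applies. The least possible power of $t$ is therefore $0$ if $X_-w=0$, and $\nu$ otherwise.*

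On a smooth axis, the metrics in (i) and (iii) are smooth.

For a Kerr mode that is not self-conjugate, $X_-w=0$ selects one direction in the two-dimensional space of radial solutions. It is the Wald–Chandrasekhar solution, $R=\exp(\int K_r\,dr/Q)$ times a cubic. Every other radial solution is obstructed when $\nu\geq1$. For $\psi_4$, the unobstructed solution is the corresponding outgoing one.

The obstruction does occur. In Schwarzschild,

$$
\mathcal C=[(\ell-1)\ell(\ell+1)(\ell+2)]^2+144M^2\omega^2,
$$

so both zeros have $\nu=1$. By the implicit function theorem, this persists for each $(\ell,m)$ at sufficiently small spin. The term of (2.16) linear in $t$ is then $2\operatorname{Re}\big(-it\,\mathfrak h[u]/\mathcal C'\big)$. By (2.8), it is $t$ times an algebraically special wave.

### 2.7 Consistency checks

In Kerr, $\lambda=\lambda^{(+2)}_{\omega\ell m}+5$ in the notation of [4]. Equations (2.5), (2.7) and (2.13) then reduce to the constants, the reconstruction operator (times two) and the relation between Weyl modes given there.

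In Kerr–(anti-)de Sitter, set $k=1$ and $c=1-\Lambda a^2/3$. Rescale $(\omega,m)$ by $1+\Lambda a^2/3$, and put $\lambda-c=\lambda^{(+2)}_{\omega\ell m}+4-\frac23\Lambda a^2$. Then $\mathcal D$ becomes Eq. (2.27) of [5].

## 3 Derivation of results

### 3.1 Review of black hole perturbation theory

We use the Geroch–Held–Penrose formalism with the signs of [4]. The following facts hold on any type D Einstein background [2, 6, 8, 20].

First, $\Phi=\chi^4\psi_4$ has weight $\{-4,0\}$ and obeys

$$
\mathcal O^\dagger\Phi\equiv\big[(\text{Þ}'-\bar\rho')(\text{Þ}+3\rho)-(\eth'-\bar\tau)(\eth+3\tau)-3\Psi_2\big]\Phi=0 .
\tag{3.1}
$$

Second, any solution of (3.1) generates the vacuum perturbation

$$
\begin{aligned}
(\mathcal S_0^\dagger\Phi)_{\mu\nu}={}&-\tfrac12l_\mu l_\nu(\eth-\tau)(\eth+3\tau)\Phi-\tfrac12m_\mu m_\nu(\text{Þ}-\rho)(\text{Þ}+3\rho)\Phi\\
&+\tfrac12l_{(\mu}m_{\nu)}\big[(\text{Þ}-\rho+\bar\rho)(\eth+3\tau)+(\eth-\tau+\bar\tau')(\text{Þ}+3\rho)\big]\Phi .
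\end{aligned}
\tag{3.2}
$$

We write $\mathcal S_4^\dagger$ for the primed operator.

Third, suppose that the only nonzero components of $h$ are $h_{nn}$, $h_{n\bar m}$ and $h_{\bar m\bar m}$, as in (3.2). Then

$$
\psi_0=0,\qquad \tilde\psi_0=-\tfrac12(\text{Þ}-\rho)^2h_{\bar m\bar m},\qquad \tilde\psi_4=-\tfrac12(\eth-\tau)^2h_{nn}.
$$

The background identities $\text{Þ}\rho=\rho^2$ and $\eth\tau=\tau^2$ therefore give, for (3.2),

$$
\psi_0=0,\qquad\tilde\psi_0=\tfrac14\text{Þ}^4\Phi,\qquad\tilde\psi_4=\tfrac14\eth^4\Phi .
\tag{3.3}
$$

### 3.2 Application to the Plebański–Demiański metric

The nonzero spin coefficients of (2.1) are logarithmic derivatives:

$$
(\rho,\tau,\rho',\tau')=-(l,m,n,\bar m)\ln\chi,
$$

$$
\beta=\tfrac14m\ln P,\qquad
\epsilon'=\tfrac12n\ln\frac{Q}{\Omega^2\zeta^2},\qquad
\beta'=\tfrac12\bar m\ln\frac{\sqrt P}{\Omega^2\zeta^2}.
$$

On weight $\{p,q\}$, the operators are

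$$
\text{Þ}=l,\quad \text{Þ}'=n+p\epsilon'+q\bar\epsilon',\quad \eth=m-p\beta+q\bar\beta',\quad \eth'=\bar m+p\beta'-q\bar\beta .
$$

Set $\Phi=v/(\Omega^3P)$ and $U=v/\zeta^3$. Then

$$
(\text{Þ}+3\rho)\Phi=\frac{\zeta^3D_+U}{\Omega P},\qquad
(\eth+3\tau)\Phi=\frac{\zeta^3L_+U}{\sqrt{2P}\,\Omega^2\bar\zeta}.
\tag{3.4}
$$

Inserting (3.4) in (3.2) gives $2\mathcal S_0^\dagger\Phi=\mathcal H_{++}[v]$. Inserting it in (3.1) gives

$$
-2\Omega\Sigma P\,\mathcal O^\dagger\Phi=\frac{Q^2}{\zeta^3}D_-\frac{\zeta^6}{Q}D_+U+\frac{P^2}{\zeta^3}L_-\frac{\zeta^6}{P}L_+U+\frac{6\Sigma\Psi_2}{\Omega^2}v .
\tag{3.5}
$$

The first term on the right equals

$$
\Big[T^r_+-3K_r'+\frac{6\,\partial_r\zeta}{\zeta}K_r-\frac{\zeta^3}{2}\partial_r^2\frac Q{\zeta^3}\Big]v,
$$

and the second has the same form with $(r,Q)\to(x,P)$. The extra Killing terms cancel, because

$$
K_r-iaK_x=\Sigma\,\partial_t,\qquad K_r'+K_x'=2\bar\zeta\,\partial_t .
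$$

The remaining terms cancel against $\Psi_2$, by the polynomial identity

$$
\zeta^2(Q''+P'')-6\zeta(Q'-iaP')+12(Q-a^2P)=-12\mathsf M\Omega\bar\zeta .
$$

Thus (3.5) equals $(T^r_++T^x_+)v$. This proves (2.3) for type $(+,+)$.

Since $\Omega$ is linear in each of $r$ and $x$, we have $(\Omega^2D_+)^4\Omega^{-3}=\Omega^5D_+^4$, and likewise for $L_+$. Hence

$$
\text{Þ}^4\Phi=\frac{\Omega^5}{P}D_+^4v,\qquad \eth^4\Phi=\frac{\Omega P}{4\bar\zeta^4}L_+^4v .
$$

With (2.2) and (3.3), this proves (2.8) for type $(+,+)$. The other types follow from the two symmetries of Section 2.1.

### 3.3 Mode inversion

Appendix B shows that every vacuum perturbation obeys, up to gauge,

$$
12\mathsf M\,\mathcal L_\xi h\simeq\mathcal H_{--}[u_{--}]-\mathcal H_{++}[u_{++}].
\tag{3.6}
$$

Taking the scalar $u_{-+}$ of both sides and using (2.8) proves (2.10).

Similarly, taking $u_{++}$ of the conjugate identity gives

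$$
\tilde\mu\,u_{++}=X_-u_{-+}-Y_-u_{+-}.
$$

Apply this to $h=\mathcal H_{++}[v]$, with $v$ a mode. By (2.4), (2.6) and (2.8),

$$
\tilde\mu\,u_{++}=(\mathcal C-\mathcal D)v=-\mu\tilde\mu v .
$$

This proves (2.9) for type $(+,+)$ when $\tilde\mu\ne0$. Any other mode is locally a smooth limit of such modes, obtained by varying $\omega$, so (2.9) holds for it too. The symmetries give the other types. Proposition 1 is proved.

It follows that both tensors in (2.11) have

$$
u_{--}=\mathcal Cu,\qquad u_{-+}=0,\qquad u_{++}=Y_-X_-u,\qquad u_{+-}=-\tilde\mu X_-u .
\tag{3.7}
$$

For the outgoing gauge, the first equality uses $\mathcal D-\mu\tilde\mu=\mathcal C$. At a root of multiplicity $j$, we have $\partial_\lambda^j(\mathcal Cu)=(\partial_\lambda^j\mathcal C)u$. Adding the complex conjugate of the metric does not change $u_{--}$, since $u_{-+}=0$. This proves Theorem 1. ∎

### 3.4 The angular spectrum

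We prove Proposition 2 for $f=+$. The case $f=-$ follows from $\varkappa\to-\varkappa$.

**Regularity.** Write $S=\exp(-\int K_x\,dx/P)\,G$, so that $L_+$ acts on $G$ as $\partial_x$. Near a pole, the exponential is $y^{-\varkappa}$ times a smooth nonvanishing function. Thus $S$ is regular exactly when

$$
G\in y^NC^\infty,\qquad N=\varkappa+1+|\varkappa+1| .
$$

If $\varkappa\ge1$, then $Y_+S\in y^{2-\varkappa+N-4}C^\infty=y^\varkappa C^\infty$. If $\varkappa<1$, then $N$ is a nonnegative integer by (2.14), and $Y_+S\in y^{2-\varkappa}C^\infty$. In both cases the exponent is $1+|\varkappa-1|$, so $Y_+S$ is regular.

**Nonvanishing of $\mathcal D$.** If $Y_+S=0$, then $G$ is a polynomial of degree at most three. The values of $\varkappa$ at the two poles are either $(0,0)$, or $\pm\frac12$, or include one with $\varkappa\geq1$. The two exponents $N$ then sum to at least four, so $G=0$.

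Hence both $Y_\pm$ are injective on regular functions, and $\mathcal DS=Y_-Y_+S\neq0$ for a regular mode. In particular, $\mathcal W(\omega_0,\cdot)$ is not identically zero, because it is nonzero at the roots of $\mathcal D$.

**Independence of $f$.** Near a zero of $\mathcal W$, we have $\mathcal D\ne0$. So $Y_+$ is a holomorphic isomorphism between the angular solution spaces, and it preserves regularity at each pole. The two Wronskians therefore differ by a nonvanishing factor and define the same $\nu$.

**Finiteness of $\nu$.** If $\nu=\infty$, Krull's intersection theorem gives $\mathcal C\in(\mathcal W)$. The entire function $\mathcal W$ then vanishes on an open piece of an irreducible component of the algebraic curve $\mathcal C=0$, and hence on that whole component.

Since $\mathcal C$ is monic in $\lambda$, this component has a point above every $\omega$. Choose $\omega=\alpha m/(i+\alpha a)$, where $\mu=0$. At that point $\mathcal W=0$ and $\mathcal D=\mathcal C=0$, a contradiction. ∎

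For later use, note that near $(\omega_0,\lambda_0)$ we can write

$$
S^N=A\,S^S+\mathcal W\,S^\sharp .
\tag{3.8}
$$

Here $A$ is holomorphic, and $S^\sharp$ is a holomorphic family of solutions with constant normalized Wronskian against $S^S$.

### 3.5 Metric reconstruction

**Proof of (i).** Let $\mathcal B$ be the quotient of the ring of germs by $(\mathcal W,(\omega-\omega_0)^{\nu+1})$. It is finite dimensional, because $\mathcal W(\omega_0,\cdot)\not\equiv0$. By (2.15), $\mathcal C\ne0$ in $\mathcal B$.

Define a functional on the subspace $\mathcal C\mathcal B$ by

$$
\mathfrak d(\mathcal CG)=G(\omega_0,\lambda_0).
\tag{3.9}
$$

This is well defined: if $\mathcal CG=0$ in $\mathcal B$, then $G$ is not invertible, so it vanishes at the point. Extend $\mathfrak d$ linearly to $\mathcal B$. It is then a finite combination of derivatives at $(\omega_0,\lambda_0)$.

By (3.7) and (3.9), the vacuum perturbation $\mathfrak d\,\mathfrak h[u]$ has $u_{--}=u$ and $u_{-+}=0$. Since $\mathfrak d$ kills multiples of $(\omega-\omega_0)^{\nu+1}$,

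$$
(i\partial_t-\omega_0)^{\nu+1}\,\mathfrak d\,\mathfrak h[u]=0 .
$$

Since $\mathfrak d$ also kills multiples of $\mathcal W$, the second term of (3.8) drops out. The potentials and the Weyl scalars are therefore regular at both poles.

On a smooth axis, regular potentials are smooth spin-weighted fields. The operator (3.2) is covariant, so the metric is smooth. Finally, at a simple eigenvalue, the functional in (2.16) has all the required properties by Leibniz's rule.

**Proof of (iii).** By Proposition 1, the bracket in (2.18) has $u_{--}=u$ and

$$
u_{-+}=\mu^{-1}(Y_-u-w).
$$

This equals $\bar u$ if $u$ is self-conjugate, and zero otherwise. Taking the stated real part gives the claim. Regularity follows from Proposition 2.

**Proof of (iv).** In Kerr, $\mathcal C=0$ implies $\omega_0\neq0$, because $\mu\neq0$. Suppose that $X_\pm$ annihilated both radial solutions. Each would be $\exp(\mp\int K_r\,dr/Q)$ times a polynomial of degree at most three.

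By Abel's formula, the Wronskian of these two polynomials would have logarithmic derivative $(Q'\pm2K_r)/Q$. This tends to $\mp2i\omega_0\neq0$ at infinity, which is impossible for a polynomial.

Both maps therefore have rank at least one. Their product is $\mathcal C=0$, so both have rank one, and $\operatorname{im}X_+=\ker X_-$. Thus (iii) applies exactly when (ii) does not. ∎

### 3.6 The lower bound on the growth

It remains to prove (ii). We pair the equation for $\psi_4$ with a test function adapted to the zero of $\mathcal C$.

**The equation.** A real perturbation with $u_{--}=u$ has $u_{-+}=\bar u$. Apply $X_-$ to (2.10). By Appendix A, $X_-X_+$ is the polynomial $\mathcal C$ evaluated on $\omega=i\partial_t$ and $\lambda=T^r_+$. On $u_{++}$, the Teukolsky equation lets us replace $T^r_+$ by $-T^x_+$.

Fix a radius as in (ii), and let $v(t,x)$ be the coefficient of $e^{im\phi}$ in $u_{++}$. Then

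$$
\mathcal C(i\partial_t,-T^x_+)\,v=c_0e^{-i\omega_0t}S_0+c_1e^{i\bar\omega_0t}S_1,\qquad c_0\ne0 .
\tag{3.10}
$$

Here $S_0$ and $S_1$ are regular angular solutions at $(\omega_0,\lambda_0)$ and $(-\bar\omega_0,\bar\lambda_0)$. The second term is present only when $m=0$ and $u$ is not self-conjugate.

**The test function.** The operator $T^x_+$ preserves regular functions. It is symmetric on them for the bilinear pairing

$$
\langle S,S'\rangle=\int_{-1}^1SS'P^{-2}dx .
$$

For a holomorphic germ $G$ and $\omega$ near $\omega_0$, define

$$
\Theta_G(x;\omega)=\frac1{2\pi i}\oint\frac{G(\omega,\lambda)\,S^N(x;\omega,\lambda)}{\mathcal W(\omega,\lambda)}\,d\lambda ,
$$

with the contour a small circle around $\lambda_0$. This function is holomorphic in $\omega$. It is regular at both poles, because the second term of (3.8) integrates to zero.

By (2.15), we can write $\mathcal C=G_1\mathcal W+(\omega-\omega_0)^\nu G_2$. Therefore

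$$
\mathcal C(\omega,-T^x_+)\,\Theta_1=\Theta_{\mathcal C}=(\omega-\omega_0)^\nu\,\Theta_{G_2}.
\tag{3.11}
$$

Let $S_*\neq0$ be a regular solution at $(\omega_0,\lambda_*)$. In Green's identity for $S^N$ and $S_*$, only the pole $x=-1$ contributes, and it gives

$$
(\lambda-\lambda_*)\,\langle S^N(\omega_0,\lambda),S_*\rangle=c_*\,\mathcal W(\omega_0,\lambda),\qquad c_*\neq0 .
$$

Cauchy's formula then yields

$$
\langle\Theta_1(\omega_0),S_0\rangle\ne0,\qquad
\langle\Theta_1(\omega_0),S_*\rangle=0\quad(\lambda_*\ne\lambda_0).
\tag{3.12}
$$

**The contradiction.** Suppose that (2.17) fails, so that $\|v\|=o(t^\nu e^{t\operatorname{Im}\omega_0})$. Let $\eta(t)$ be smooth, with $\eta=0$ for $t\le\frac12$ and $\eta=1$ for $t\ge1$. Pair (3.10) with

$$
\eta(t)\,e^{i\omega t}\,\Theta_1(x;\omega),\qquad \omega=\omega_0+i\delta,\quad\delta>0,
$$

and move all derivatives onto this test function. A second cutoff at late times justifies the integration by parts. Its contribution involves only $v$ and vanishes in the limit, owing to the factor $e^{-\delta t}$.

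Terms containing derivatives of $\eta$ stay bounded as $\delta\to0$. By (3.11), the left side is therefore

$$
O(1)+O(\delta^\nu)\int_0^\infty e^{-\delta t}\,e^{-t\operatorname{Im}\omega_0}\|v\|\,dt=o(\delta^{-1}).
$$

On the right side, the first term gives

$$
c_0\langle\Theta_1(\omega_0),S_0\rangle\,\delta^{-1}+O(1).
$$

The second term stays bounded. If $\operatorname{Re}\omega_0\ne0$, this follows from oscillation in $t$. Otherwise $\bar\lambda_0\ne\lambda_0$, and (3.12) gives $\langle\Theta_1(\omega),S_1\rangle=O(\delta)$.

Comparing the two sides forces $c_0\langle\Theta_1(\omega_0),S_0\rangle=0$. This contradicts (3.10) and (3.12), and completes the proof of Theorem 2. ∎

## A Derivation of the Teukolsky–Starobinsky constants

The radial and angular problems have the same form. Let $F=\sum_{j=0}^4f_jz^j$ and $K=k_0+k_2z^2$, and set

$$
d_\pm=\partial_z\pm K/F,\qquad
T_\pm=Fd_\mp d_\pm-F'd_\pm+\tfrac12F''\pm3K',\qquad X_\pm=F^2d_\pm^4 .
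$$

Factoring out $\exp(-\int K\,dz/F)$ turns $d_+$ into $\partial$, and $T_+$ into

$$
T=F\partial^2-(F'+2K)\partial+\tfrac12F''+3K' .
$$

Leibniz's rule gives

$$
\partial^4T=\big[F\partial^2+(3F'-2K)\partial+\tfrac52F''-5K'\big]\partial^4 .
$$

The bracket is $F^{-2}T_-F^2$ in the same frame. Hence $X_+T_+=T_-X_+$, and $K\to-K$ gives $X_-T_-=T_+X_-$.

In particular, $T$ preserves the polynomials of degree at most three, which form the kernel of $X_+$. In the basis $(1,z,z^2,z^3)$, its matrix is

$$
\begin{pmatrix}
f_2&-f_1-2k_0&2f_0&0\\
3f_3+6k_2&-f_2&-4k_0&6f_0\\
6f_4&4k_2&-f_2&3f_1-6k_0\\
0&2f_4&2k_2-f_3&f_2
\end{pmatrix}.
$$

With $I=f_2^2-3f_1f_3+12f_0f_4$, the characteristic polynomial is

$$
\begin{aligned}
\Pi(\lambda)={}&(\lambda^2-I+12k_0k_2)^2+16k_0k_2(\lambda-f_2)^2-96(\lambda-f_2)(f_0k_2^2+f_4k_0^2)\\
&+576f_0f_4k_0k_2-36(f_1k_2+f_3k_0)^2 .
\end{aligned}
\tag{A.1}
$$

We claim that $X_-X_+=\Pi(T_+)$ as differential operators.

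With respect to the bilinear pairing of weight $F^{-2}$, the operator $T_+$ is formally symmetric and $X_-$ is the transpose of $X_+$. So $X_-X_+$ is symmetric and commutes with $T_+$.

Any operator with these two properties is a polynomial in $T_+$. Indeed, symmetry forces its order to be even, say $2p$. Commutation forces its leading coefficient to be a constant times $F^p$. One subtracts a multiple of $T_+^p$ and repeats.

Thus $X_-X_+$ is a monic quartic in $T_+$, and it annihilates $\ker X_+$. If $\Pi$ has distinct roots, this quartic must be $\Pi$. The roots are generically distinct, since setting all $f_j=0$ in (A.1) gives $(\lambda^2+4k_0k_2)(\lambda^2+36k_0k_2)$. The claim follows in general by continuity. As $\Pi$ is even in $K$, we also have $X_+X_-=\Pi(T_-)$.

For the radial problem, take $F=Q$ and $(k_0,k_2)=(ia\hat m,-i\omega)$. For the angular problem, take $F=P$ and $(k_0,k_2)=(\hat m,a\omega)$, and evaluate at $-\lambda$. This gives (2.4) and (2.5). The operator identities are polynomial in $(\omega,m)$, so they also hold with $\omega=i\partial_t$ and $m=-i\partial_\phi$.

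## B The Aksteiner–Andersson–Bäckdahl identity with a cosmological constant

By linearity, it suffices to treat real $h$. In this appendix we use two-spinors and signature $(+,-,-,-)$. We work modulo $s^2$ on the metric $g+sh$, which is Einstein to that order.

The background Weyl spinor has a simple eigenvalue, so we may choose a perturbed dyad with $\Psi_1=\Psi_3=0$. Define $\chi$ by $\Psi_2=-\mathsf M\chi^{-3}$, and set $\kappa_{AB}=\chi\,o_{(A}\iota_{B)}$. Decompose

$$
\nabla_{CA'}\kappa_{AB}=Z_{ABCA'}-\tfrac23\epsilon_{C(A}V_{B)A'},
\tag{B.1}
$$

with $Z$ symmetric in its unprimed indices. Its extreme components are

$$
Z_{000A'}=-\chi(\kappa,\sigma),\qquad Z_{111A'}=-\chi(\sigma',\kappa').
$$

The other components are multiples of $\text{Þ}\chi+\rho\chi$, $\eth\chi+\tau\chi$ and their primes.

The Bianchi identities, which do not contain $\Lambda$, make these other components vanish to first order. They also give

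$$
3\Psi_2(\kappa,\sigma)=(\eth'-\tau',\ \text{Þ}'-\rho')\Psi_0,\qquad
3\Psi_2(\sigma',\kappa')=(\text{Þ}-\rho,\ \eth-\tau)\Psi_4 .
$$

Together, these statements read

$$
Z_{ABCA'}=\frac{\chi^4}{3\mathsf M}\nabla^D_{A'}\big(\Psi_0\,\iota_A\iota_B\iota_C\iota_D-\Psi_4\,o_Ao_Bo_Co_D\big).
\tag{B.2}
$$

Apply $\nabla^C_{B'}$ to (B.1) and symmetrize in $A'B'$. The left side is proportional to the trace-free Ricci tensor, so it vanishes. Also, $\nabla\cdot V=0$, because $V$ is the divergence of a two-form. Hence

$$
\nabla_{(a}V_{b)}=\tfrac32\nabla^C_{(A'}Z_{B')ABC}.
\tag{B.3}
$$

The spinor form of (3.2) is [6, 8, 21]

$$
\nabla^C_{(A'}\big[\chi^4\nabla^D_{B')}\big(\chi^{-4}\Phi\,o_Ao_Bo_Co_D\big)\big]=-2(\mathcal S_0^\dagger\Phi)_{ab},
$$

and its primed version gives $\mathcal S_4^\dagger$.

On the background, $Z=0$, and (B.1) gives

$$
(V_l,V_m,V_n,V_{\bar m})=\tfrac32(l,m,-n,-\bar m)\chi .
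$$

These are the components of $\frac32\xi$. For example, $\xi_l=1-i\alpha ax^2=l\chi$.

Write $V=\frac32\xi+sV_1$. The first-order part of (B.3) is then

$$
\tfrac32\mathcal L_\xi h+\mathcal L_{V_1}g=-\frac2{\mathsf M}\big[\mathcal S_4^\dagger(\chi^4\psi_0)-\mathcal S_0^\dagger(\chi^4\psi_4)\big].
$$

Returning to signature $(-,+,+,+)$ reverses the sign of the left side. By Section 3.2, $\mathcal H_{++}[u_{++}]=16\,\mathcal S_0^\dagger(\chi^4\psi_4)$, and by reflection $\mathcal H_{--}[u_{--}]=16\,\mathcal S_4^\dagger(\chi^4\psi_0)$. This proves (3.6).
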